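\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tbv}{\widetilde{\bv}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tcS}{\widetilde{\mathcal{S}}}
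\newcommand{\simto}{\mathrel{\overset{\sim}{\to}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Fixed points of diagram automorphisms]{Fixed points of diagram automorphisms of quiver varieties: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henderson and Licata decomposed the fixed locus of a diagram automorphism of a Nakajima quiver variety into quiver varieties for the split-quotient quiver. They deduced that two-row Slodowy varieties of types C and D are quiver varieties of type D. We give short proofs of both results. The first comes from taking invariants in the tautological family and in a cotangent space. For the second, we construct an isomorphism between quiver varieties and Slodowy varieties of type A directly, and characterize it by a closed formula instead of a recursion. Matching the involutions then amounts to inverting a $2\times2$ matrix of determinant one.
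\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and summary}

A symmetry of a quiver induces automorphisms of the quiver varieties of Nakajima \cite{nak1,nak2}. Henderson and Licata \cite{HL} answered two questions about such an automorphism $\theta$:
\begin{enumerate}
\item Which varieties make up the fixed locus of $\theta$?
\item When the quiver variety is a two-row Slodowy variety of type A, how does $\theta$ act on matrices and flags?
\end{enumerate}
For (1), they define a morphism by explicit formulas and verify in turn the moment map equation, stability, injectivity and surjectivity. They finish with semicontinuity and Zariski's main theorem. For (2), they start from Maffei's theorem \cite{maffei} and trace $\theta$ through the recursion defining his isomorphism, in two separate cases.

This paper gives shorter routes to the two resulting theorems. We assume no result of \cite{HL}, no Morita equivalence, and no form of Maffei's theorem. Our only inputs are the standard facts about quiver varieties and Slodowy slices stated in Propositions~\ref{prop:standard} and~\ref{prop:slices}.

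\subsection{Results and outline}

The main theorem is \cite[Theorem 3.9]{HL}. Its notation is explained in Sections~\ref{sect:split} and~\ref{sect:fixed}.

\begin{thm}\label{thm:main}
Let $\theta$ be a diagram automorphism of a quiver variety $\fM(\bv,W)$. There is a $G_{\tW}$-equivariant isomorphism of varieties
\[
\fM(\bv,W)^\theta\;\cong\;\coprod_{\tbv\in\cD(\bv)}\fM(\tbv,\tW),
\]
where the varieties on the right belong to the split-quotient quiver.
\end{thm}

The proof occupies \S\ref{subsect:equivariant} and \S\ref{subsect:proof}. We show that the two sides classify the same families, so there is no separate argument for injectivity, for surjectivity, or for regularity of the inverse. The moment map equation is matched without calculation, because an invariant linear form vanishes once it vanishes on invariant vectors.

The second theorem is \cite[Theorem 1.2]{HL}. Let $1\le k\le n$, and label the vertices of $\D_{n+1}$ by $1,\dots,n-1,+,-$, with $+$ and $-$ joined to $n-1$. Take one of the rows of the following table.
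\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{case}&\fg&k&(v_+,v_-)&(w_+,w_-)\text{ when }k=n\\ \hline
\text{(i)}&\fsp_{2n}&\text{even}&(\frac k2,\frac k2)&(1,1)\\
\text{(ii)}&\fsp_{2n}&k=n\text{ odd}&(\frac{k-1}2,\frac{k+1}2)&(0,2)\\
\text{(iii)}&\fso_{2n}&\text{odd}&(\frac{k-1}2,\frac{k+1}2)&(1,1)\\
\text{(iv)}&\fso_{2n}&k=n\text{ even}&(\frac k2,\frac k2)&(0,2)
\end{array}
\]
Put $\tbv=(v_1,\dots,v_{n-1},v_+,v_-)$ with $v_i=\min(i,k)$. If $k<n$, let $\tW$ be a line placed at the vertex $k$. If $k=n$, let $\tW$ be supported at $+$ and $-$, with the dimensions shown. Let $\cS$ be the Slodowy slice in the nilpotent cone of $\fg$ at an element $E$ of Jordan type $(2n-k,k)$, and let $\mu:\tcS\to\cS$ be its Springer resolution.

\begin{thm}\label{thm:slodowy}
There are compatible isomorphisms
\[
\fM(\tbv,\tW)\cong\tcS,\qquad \fM_1(\tbv,\tW)\cong\cS,\qquad \fL(\tbv,\tW)\cong\mu^{-1}(E).
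\]
The stabilizer of the $\fsl_2$-triple in the adjoint group has identity component $G_{\tW}/\C^\times$, which acts on the quiver varieties in the natural way. The stabilizer is connected except in case \textup{(i)}. There it has a second component, whose elements act by diagram automorphisms exchanging $+$ and $-$.
\end{thm}

In Section~\ref{sect:typeA} we identify every quiver variety of type A with a Slodowy variety, by writing down maps in both directions. The matrix attached to a quiver representation is determined by one corner of its resolvent, given by formula \eqref{eqn:closed}. The effect of $\theta$ can be read from that formula, for $k<n$ and $k=n$ at once. Section~\ref{sect:conseq} deduces Theorem~\ref{thm:slodowy}.

\subsection{Relations to other work}

The split-quotient quiver is due to Reiten and Riedtmann \cite{RR}, and Lemma~\ref{lem:invariants} is the linear algebra behind their construction. Demonet \cite{demonet} extended it to preprojective algebras. The idea that a fixed point carries a canonical group action is used in \cite[Lemma 3.2]{nak3} and \cite[\S3.3]{HL}. Hoskins and Schaffhauser \cite{HS} describe fixed loci in unframed quiver moduli by group cohomology and equivariant representations. The economy in our proof of Theorem~\ref{thm:main} comes from applying this idea to families, and from working with only half of the doubled quiver.

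The statement of Proposition~\ref{prop:companion}, with its slice and its formula, is due to Mirkovi\'c and Vybornov \cite{MV}. Their proof, like Maffei's, goes through a reduction to a special quiver variety, which ours avoids. Recording a stable point by its invariants and a kernel is an idea of Lusztig \cite{lusztig}. Lemma~\ref{lem:gauge} adapts the cross-section argument of Kostant \cite{kostant}; see also \cite{GG}. Corners of the resolvent, or quasideterminants, are used for $W$-algebras by De Sole, Kac and Valeri \cite{DKV}, and a generating function like our $M_x$ appears in Krylov's appendix to \cite{MV}. The bilinear form of \S\ref{subsect:involution}, and the use of Lemma~\ref{lem:inverse} for a two-dimensional framing, come from \cite[Section 4]{HL}.

Li \cite{li} obtained much more general results on classical Slodowy varieties, using Maffei's isomorphism and reflection functors. Im, Lai and Wilbert \cite{ILW} solved Maffei's equations explicitly in their study of two-row Springer fibres. Lu, Wang and Weekes \cite{LWW} matched involutions of Slodowy slices with involutions of affine Grassmannian slices.

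\section{Split-quotient quivers and equivariant spaces}\label{sect:split}

\subsection{The split-quotient quiver}

Fix a finite quiver with vertex set $I$, arrow set $\Omega$, and source and target maps $s,t$. Let $H=\Omega\sqcup\overline\Omega$ be the arrow set of its double. Fix an automorphism $a$ of the quiver and an integer $\bn\ge1$ with $a^\bn=1$, and let $G$ be the cyclic group of order $\bn$, with generator acting by $a$. As in \cite{HL}, we may suppose that there are no oriented cycles and that $a$ is \emph{admissible}, meaning that no arrow joins two vertices of one orbit. Neither hypothesis enters our argument.

Write $d_i$ and $d_h$ for the sizes of the orbits of a vertex $i$ and an arrow $h$. Choose a set $\hI$ of representatives for the orbits in $I$, and a representative for each orbit in $\Omega$. The \emph{split-quotient quiver} has vertex set
\[
\tI=\{(i,\zeta)\mid i\in\hI,\ \zeta\in\C,\ \zeta^{\bn/d_i}=1\}.
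\]
Let $h$ be a representative arrow, and let $i,j\in\hI$ lie in the orbits of $s(h),t(h)$. Then $h$ contributes one arrow $(i,\zeta)\to(j,\zeta')$ whenever
\begin{equation}\label{eqn:arrow}
\zeta^{d_h/d_i}=(\zeta')^{d_h/d_j}.
\end{equation}
For an $a$-invariant dimension vector $\bv=(v_i)$, let $\cD(\bv)$ be the set of dimension vectors $\tbv=(v_{i,\zeta})$ with $\sum_\zeta v_{i,\zeta}=v_i$ for all $i\in\hI$.

\begin{ex}\label{ex:AD}
Take the quiver $\A_{2n-1}$ with all arrows pointing towards the vertex $n$. Let $a(i)=2n-i$ and $\bn=2$, and choose the representatives in the left half. Only the vertex $n$ splits, into two vertices $+$ and $-$, and we get the quiver $\D_{n+1}$.
\end{ex}

\subsection{Equivariant spaces}\label{subsect:equivariant}

An \emph{equivariant space} is a finite-dimensional $I$-graded complex vector space $V$ with an automorphism $\varphi$ such that $\varphi(V_i)=V_{a(i)}$ and $\varphi^\bn=1$. For $(i,\zeta)\in\tI$, let $\tV_{i,\zeta}$ be the $\zeta$-eigenspace of $\varphi^{d_i}$ on $V_i$.

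The functor $V\mapsto\tV$ is an equivalence from equivariant spaces to $\tI$-graded spaces. Its inverse regards $\bigoplus_\zeta\tV_{i,\zeta}$ as a representation of the stabilizer of $i$, induces to $G$, and sums over $i\in\hI$. The same holds for vector bundles on a variety on which $G$ acts trivially, since the eigenspaces are images of idempotents.

For graded spaces $V,W$ put $G_V=\prod_i\GL(V_i)$, $\fg_V=\bigoplus_i\End(V_i)$ and
\[
\bN(V,W)=\bigoplus_{h\in\Omega}\Hom(V_{s(h)},V_{t(h)})\oplus\bigoplus_{i\in I}\Hom(W_i,V_i).
\]
We use the same notation for the split-quotient quiver. If $V$ and $W$ are equivariant, then $G$ acts on these objects. The equivalence gives $(G_V)^G=G_{\tV}$ and $(\fg_V)^G=\fg_{\tV}$, and likewise for $W$.

\begin{lem}\label{lem:invariants}
There is an isomorphism $\bN(V,W)^G\cong\bN(\tV,\tW)$, natural with respect to isomorphisms of the equivariant spaces $V$ and $W$.
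\end{lem}

\begin{proof}
For the second summand this is the equivalence just described. An invariant element $(B_h)$ of the first summand satisfies $B_{a(h)}=\varphi B_h\varphi^{-1}$. It is thus given by the maps $B_h$ for the representative arrows $h$, subject only to the condition that $B_h$ commute with $\varphi^{d_h}$. Identify $V_{s(h)},V_{t(h)}$ with $V_i,V_j$, where $i,j\in\hI$, by powers of $\varphi$ whose exponents are fixed once and for all. On $\tV_{i,\zeta}$ and $\tV_{j,\zeta'}$, the operator $\varphi^{d_h}$ acts by the two sides of \eqref{eqn:arrow}. So the block $\tV_{i,\zeta}\to\tV_{j,\zeta'}$ of $B_h$ is arbitrary if \eqref{eqn:arrow} holds, and zero otherwise.
\end{proof}

\section{Fixed points of diagram automorphisms}\label{sect:fixed}

\subsection{Quiver varieties}

Put $\bM(V,W)=\bN(V,W)\oplus\bN(V,W)^*$. Using the trace pairing, we write a point of this space as $x=(q,\xi)$, where
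\[
q=((B_h)_{h\in\Omega},\Gamma),\qquad \xi=((B_{\overline h})_{h\in\Omega},\Delta),
\]
and $\Gamma:W\to V$, $\Delta:V\to W$ are graded maps. Let $\Lambda(V,W)$ be the subvariety defined by
\begin{equation}\label{eqn:adhm}
\sum_{h\in\Omega}(B_{\overline h}B_h-B_hB_{\overline h})=\Gamma\Delta\quad\text{in }\fg_V.
\end{equation}
For $y\in\fg_V$ we have $\xi(y\cdot q)=\sum_{h\in\Omega}\tr(B_{\overline h}[y,B_h])+\tr(\Delta y\Gamma)$. Hence \eqref{eqn:adhm} is equivalent to
\begin{equation}\label{eqn:conormal}
\xi(y\cdot q)=0\quad\text{for all }y\in\fg_V.
\end{equation}
Call $x$ \emph{stable} if $\img\Gamma$ generates $V$ under the maps $B_h$, $h\in H$. This is the convention of \cite{HL}, and is the transpose of the one in \cite{nak2}.

Let $\bv$ be the dimension vector of $V$. The quiver variety $\fM(\bv,W)$ is the quotient by $G_V$ of the stable locus $\Lambda(V,W)^s$. It carries an action of $G_W$ and a map $\pi$ to the affine quotient $\Lambda(V,W)/\!/G_V$. We write $\fM_1(\bv,W)$ for the image of $\pi$, and $\fL(\bv,W)$ for $\pi^{-1}([0])$.

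\begin{prop}[{\cite[Section 3]{nak2}, \cite[Section 1]{CB}}]\label{prop:standard}
\leavevmode
\begin{enumerate}
\item The quotient map $\Lambda(V,W)^s\to\fM(\bv,W)$ is a principal $G_V$-bundle.
\item If $\fM(\bv,W)$ is nonempty, it is smooth and connected, of dimension $\dim\bM(V,W)-2\dim G_V$. Moreover, $\pi$ is projective and $[0]\in\fM_1(\bv,W)$.
\end{enumerate}
\end{prop}

Only part (1) is needed for Theorem~\ref{thm:main}, and we use it in the following familiar form. A \emph{family} over a variety $S$ is a graded vector bundle $V$ of rank $\bv$ with bundle maps $B_h,\Gamma,\Delta$ that satisfy \eqref{eqn:adhm} and are stable at every point. Here $W$ stands for the trivial bundle, and isomorphisms of families are the identity on it. Then
\begin{equation}\label{eqn:moduli}
\{\text{morphisms }S\to\fM(\bv,W)\}=\{\text{families over }S\}/\text{isomorphism}.
\end{equation}
Indeed, a family is the same as a principal $G_V$-bundle on $S$, its frame bundle, with an equivariant map to the stable locus. Such a map induces a morphism $S\to\fM(\bv,W)$, and identifies the frame bundle with the pullback of the bundle in (1).

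\subsection{Diagram automorphisms}

Let $\bv$ be $a$-invariant and let $(W,\sigma)$ be an equivariant space. The \emph{diagram automorphism} $\theta$ of $\fM(\bv,W)$ relabels a family and twists its framing:
\begin{equation}\label{eqn:theta}
(\theta V)_{a(i)}=V_i,\qquad(\theta B)_{a(h)}=B_h,\qquad\theta\Gamma=\Gamma\sigma^{-1},\qquad\theta\Delta=\sigma\Delta.
\end{equation}
This is the automorphism of \cite[\S3.2]{HL}. The auxiliary isomorphisms $V_i\cong V_{a(i)}$ chosen there do not affect isomorphism classes, and the condition imposed there on $\sigma$ says that $\sigma^\bn=1$. The group $G_{\tW}=(G_W)^G$ acts on the fixed locus.

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsect:proof}

An \emph{equivariant structure} on a family $x$ is a structure $\varphi$ of equivariant bundle on $V$ for which $x$ is $G$-invariant, that is,
\begin{equation}\label{eqn:equivariant}
\varphi B_h=B_{a(h)}\varphi,\qquad\varphi\Gamma=\Gamma\sigma,\qquad\Delta\varphi=\sigma\Delta.
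\end{equation}

\begin{lem}\label{lem:rigid}
A family $x$ is isomorphic to $\theta x$ if and only if it has an equivariant structure. This structure is unique.
\end{lem}

\begin{proof}
An isomorphism $\theta x\to x$ is precisely an automorphism $\varphi$ of the bundle $V$ that satisfies $\varphi(V_i)=V_{a(i)}$ and \eqref{eqn:equivariant}. These equations force
\[
\varphi\,B_{h_1}\cdots B_{h_r}\Gamma w=B_{a(h_1)}\cdots B_{a(h_r)}\Gamma\sigma w\qquad(w\in W).
\]
By stability, the sections $B_{h_1}\cdots B_{h_r}\Gamma w$ span every fibre. Hence $\varphi$ is unique, and $\varphi^\bn=1$ because $a^\bn=1$ and $\sigma^\bn=1$.
\end{proof}

\begin{lem}\label{lem:dictionary}
For an equivariant space $V$ there is an isomorphism
\[
\bM(V,W)^G\simto\bM(\tV,\tW):x\mapsto\tx,
\]
natural in $V$ and $W$. The point $x$ satisfies \eqref{eqn:adhm}, or is stable, if and only if the same is true of $\tx$.
\end{lem}

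\begin{proof}
We use one fact twice: if $N$ is a representation of $G$, then averaging shows that restriction $(N^*)^G\to(N^G)^*$ is an isomorphism.

Applied to $N=\bN(V,W)$, this fact and Lemma~\ref{lem:invariants} give the isomorphism. If $x=(q,\xi)$ is invariant, so is the linear form $y\mapsto\xi(y\cdot q)$ on $N=\fg_V$. This form therefore vanishes if and only if it vanishes on $(\fg_V)^G=\fg_{\tV}$. By naturality, the latter condition is \eqref{eqn:conormal} for $\tx$.

For stability, note that the terms of the trace pairing are constant along $G$-orbits. So the maps making up $\tx$ are the blocks of $B_h$, $d_hB_{\overline h}$, $\Gamma_i$ and $d_i\Delta_i$, for representative arrows $h$ and vertices $i$. Thus a $\varphi$-stable graded subspace of $V$ contains $\img\Gamma$ and is preserved by all $B_h$ exactly when the corresponding graded subspace of $\tV$ has the same properties for $\tx$. It suffices to test $\varphi$-stable subspaces, because the subspace generated by $\img\Gamma$ is $\varphi$-stable.
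\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a connected variety. By \eqref{eqn:moduli} and Lemma~\ref{lem:rigid}, morphisms $S\to\fM(\bv,W)^\theta$ correspond to isomorphism classes of families with an equivariant structure. The isomorphism of Lemma~\ref{lem:dictionary} is natural, so it applies to vector bundles. It turns these classes into the isomorphism classes of families for the split-quotient quiver with framing $\tW$ and rank in $\cD(\bv)$. By \eqref{eqn:moduli} again, the latter correspond to morphisms $S\to\coprod_{\tbv}\fM(\tbv,\tW)$. These bijections commute with pullback and with $G_{\tW}$, and the theorem follows from Yoneda's lemma.
\end{proof}

\begin{ex}\label{ex:ADmap}
In Example~\ref{ex:AD}, the isomorphism keeps the left half of a fixed representation and splits $V_n$ and $W_n$ into the $\pm1$-eigenspaces of $\varphi$ and $\sigma$. It also multiplies $\Delta_i$ for $i<n$, and the maps for the reversed arrows, by $2$. This case is \cite[Theorem 1.1]{HL}.
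\end{ex}

\section{The diagram involution on Slodowy varieties}\label{sect:typeA}

From now on the quiver is that of Example~\ref{ex:AD}. Until \S\ref{subsect:involution}, $\bv$ and $W$ are arbitrary. Write $B_{i,j}$ for the map $V_j\to V_i$, and put
\[
A=\sum_iB_{i+1,i},\qquad B=\sum_{i<n}B_{i,i+1}-\sum_{i\ge n}B_{i,i+1}.
\]
These operators on $V$ have degrees $+1$ and $-1$, and \eqref{eqn:adhm} becomes
\begin{equation}\label{eqn:commutator}
BA-AB=\Gamma\Delta.
\end{equation}
We set $V_0=V_{2n}=0$.

\subsection{Companion matrices and flags}

Let
\[
U=\bigoplus_jW_j\otimes\C[E]/(E^j)=\bigoplus_j\bigoplus_{0\le b<j}E^bW_j.
\]
Say that $E^bW_j$ has \emph{degree} $j-b$ and \emph{height} $b$. Let $U_i$ be the part of degree $i$, and define $U_{\le i}$ and $U_{>i}$ accordingly. The operator $E$ lowers degree by one, its kernel is $U_1$, and $U=EU\oplus W$ as graded spaces.

For a subspace $\fs\subset\End(U)$, let $\cP(\fs)$ be the variety of pairs $(Z,K_\bullet)$ such that
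\[
Z\in E+\fs,\qquad 0=K_0\subset K_1\subset\dots\subset K_{2n}=U,\qquad ZK_i\subset K_{i-1},
\]
and $\dim K_i=\dim U_{\le i}-v_i$. Let $\fc\subset\End(U)$ consist of the maps $\delta:U\to W$ that do not lower degree. Thus the component $\delta_j:U\to W_j$ of such a map vanishes on $U_{>j}$.

\begin{prop}\label{prop:companion}
There is a $G_W$-equivariant isomorphism $\fM(\bv,W)\simto\cP(\fc)$, under which $Z=E+\delta$ is given by $\delta(E^bw)=\Delta(1-A)^{-1}B^b\Gamma w$.
\end{prop}

\begin{proof}
Given a stable point, define $\gamma:U\to V$ by $\gamma(E^bw)=(1-A)^{-1}B^b\Gamma w$, so that $\delta=\Delta\gamma$. The component $\gamma_i:U\to V_i$ vanishes on $U_{>i}$, and hence $\delta\in\fc$. Equation \eqref{eqn:commutator} gives
\[
B(1-A)^{-1}=(1-A)^{-1}B+(1-A)^{-1}\Gamma\Delta(1-A)^{-1},
\]
which shows that $B\gamma=\gamma Z$. Put $Z_i=E+\sum_{j<i}\delta_j$, a map from $U_{\le i}$ to $U_{\le i-1}$. Taking components, we find that
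\begin{equation}\label{eqn:rules}
A\gamma_i=\gamma_{i+1},\quad B\gamma_i=\gamma_{i-1}Z_i,\quad\Delta\gamma_i=\delta_i\quad\text{on }U_{\le i},\qquad\text{and}\quad\Gamma_i=\gamma_i|_{W_i}.
\end{equation}
So $\bigoplus_i\gamma_i(U_{\le i})$ contains $\img\Gamma$ and is preserved by $A$ and $B$. By stability, $\gamma_i$ identifies $V_i$ with $U_{\le i}/K_i$, where $K_i=U_{\le i}\cap\ker\gamma_i$. By \eqref{eqn:rules}, $K_i\subset K_{i+1}$ and $\delta_iK_i=0$. Therefore $\delta_jK_i=0$ for all $j\ge i$, and $ZK_i=Z_iK_i\subset K_{i-1}$. Thus $(Z,K_\bullet)\in\cP(\fc)$.

Conversely, let $(E+\delta,K_\bullet)\in\cP(\fc)$. We claim that
\[
K_i\subset U_{\le i}\qquad\text{and}\qquad\delta_jK_i=0\ \text{ for }j\ge i.
\]
This is clear for $i=0$. If $i>0$ and $u\in K_i$, then $Eu+\delta u\in K_{i-1}\subset U_{\le i-1}$ by induction. Since $U=EU\oplus W$, both $Eu$ and $\delta u$ lie in $U_{\le i-1}$. Since $\ker E=U_1$, the claim follows.

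We may now put $V_i=U_{\le i}/K_i$, let $\gamma_i$ be the quotient map, and \emph{define} $A,B,\Gamma,\Delta$ by \eqref{eqn:rules}. Then
\[
(BA-AB)\gamma_i=\gamma_i(Z_{i+1}-Z_i)=\gamma_i\delta_i=\Gamma\Delta\gamma_i,
\]
so \eqref{eqn:commutator} holds. As $Z_i=E$ on $U_i$, we have $A^cB^b\Gamma w=\gamma_{j-b+c}(E^bw)$ for $w\in W_j$. Hence this point is stable, and the first construction returns the same maps $\gamma_i$, and so the same pair. By \eqref{eqn:rules}, the composite in the other order is also the identity.

Both constructions are $G_W$-equivariant. They make sense in families, since they use only kernels of surjective bundle maps and quotients by subbundles. By \eqref{eqn:moduli} they are mutually inverse morphisms.
\end{proof}

\subsection{A closed formula on the Slodowy slice}

Define $F\in\End(U)$ by $FE^bw=b(j-b)E^{b-1}w$ for $w\in W_j$. Then $E$ and $F$ generate an $\fsl_2$-triple, whose centralizer in $\GL(U)$ is $G_W$. Let $\fz$ be the centralizer of $F$ in $\End(U)$. The nilpotent elements of $E+\fz$ form the Slodowy slice at $E$, and $\cP(\fz)$ is the Slodowy variety for our type of flag.

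Define $p:U\to W$ by $p(U_{>1})=0$ and $p(E^{j-1}w)=w$ for $w\in W_j$.

\begin{lem}\label{lem:gauge}
There is an isomorphism $E+\fc\simto E+\fz$ of the form $Z\mapsto gZg^{-1}$ which fixes $E$. Here $g\in\GL(U)$ depends polynomially and $G_W$-equivariantly on $Z$, and satisfies $g|_W=1$ and $pg=p$.
\end{lem}

\begin{proof}
Let $\fa\subset\End(U)$ be the algebra of maps that neither lower degree nor raise height. Let $\fn\subset\fa$ be the ideal of maps that strictly raise degree and strictly lower height. Then $E\fn$, $\fn E$ and $\fc$ lie in $\fa$. So does $\fz$, because its elements preserve the images and kernels of the powers of $F$. We claim that $y\mapsto[y,E]$ is injective on $\fn$, and that
\begin{equation}\label{eqn:complement}
\fa=[\fn,E]\oplus\fc=[\fn,E]\oplus\fz.
\end{equation}

Define $E'$ by $E'W=0$ and $E'E^bw=E^{b-1}w$ for $w\in W_j$, $0<b<j$. Then $E'E=1$ on $U_{>1}$, and $1-EE'$ is the projection onto $W$. So left multiplications by $E$ and $E'$ give mutually inverse maps between $\fn$ and $\fa/\fc$. If $y\in\fn$ and $[y,E]\in\fc$, then multiplying by $E'$ gives $y=E'yE$, and iterating gives $y=0$. This proves injectivity and, by dimension, the first decomposition. The second follows because $\dim\fc=\sum_{j,l}\min(j,l)\dim W_j\dim W_l=\dim\fz$, while $\fz\cap[\End(U),E]=0$ by the representation theory of $\fsl_2$.

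Let $\fs$ be $\fc$ or $\fz$, and let $m\in\fa$. For $y\in\fn$ and $f\in\fs$, the equation $(1+y)(E+f)=(E+m)(1+y)$ reads
\[
[y,E]+f=m+my-yf.
\]
Decompose all maps by degree. In degree $r\geq0$, the left side is $[y_{r+1},E]+f_r$, while the right side involves only $m$, $y_1,\dots,y_r$ and $f_0,\dots,f_{r-1}$. By \eqref{eqn:complement} and induction on $r$, there is a unique solution $(y,f)$, and it is polynomial in $m$. Thus each element of $E+\fa$ is conjugated into $E+\fs$ by a unique element of the group $1+\fn$.

This gives mutually inverse morphisms between $E+\fc$ and $E+\fz$. By uniqueness, they fix $E$ and the conjugating element is equivariant. Finally, $yW=0$ and $py=0$ for all $y\in\fn$.
\end{proof}

Let $z^\lambda$ denote the operator acting on $W_j$ by $z^j$. For $X\in\End(U)$ and $x\in\Lambda(V,W)$, define rational functions with values in $\End(W)$ by
\[
T_X(z)=p(z-X)^{-1}|_W,\qquad M_x(z_1,z_2)=1-\Delta(z_1-A)^{-1}(z_2-B)^{-1}\Gamma.
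\]

\begin{thm}\label{thm:closed}
There is a $G_W$-equivariant isomorphism $\Phi:\fM(\bv,W)\simto\cP(\fz)$. Its first component is induced by a $G_V$-invariant morphism $X:\Lambda(V,W)\to E+\fz$ with $X(0)=E$. The matrix $X(x)$ is the only element of $E+\fz$ satisfying
\begin{equation}\label{eqn:closed}
T_{X(x)}(z_1z_2)^{-1}=z_1^\lambda\,M_x(z_1,z_2)\,z_2^\lambda.
\end{equation}
\end{thm}

\begin{proof}
Compose Proposition~\ref{prop:companion} with $(Z,K_\bullet)\mapsto(gZg^{-1},gK_\bullet)$. The formula for $\delta$ makes sense on all of $\Lambda(V,W)$, so it remains only to prove the last sentence. Since $g|_W=1$ and $pg=p$, we have $T_{gZg^{-1}}=T_Z$, and we may work in $E+\fc$.

For any $Z=E+\delta\in E+\fc$, put $M(z)=1-\sum_{b\ge0}z^{-b-1}\delta E^b|_W$. For $w\in W$,
\[
(z-Z)(z-E)^{-1}w=w-\delta(z-E)^{-1}w=M(z)w.
\]
Applying $p(z-Z)^{-1}$ gives $z^{-\lambda}=T_Z(z)M(z)$. Hence $T_Z$ determines $\delta$, which proves uniqueness. If $Z$ comes from $x$, then $M(z)=M_x(1,z)$. Since $\Delta A^cB^b\Gamma$ has degree $c-b$, we have $M_x(1,z_1z_2)=z_1^\lambda M_x(z_1,z_2)z_1^{-\lambda}$, and \eqref{eqn:closed} follows.
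\end{proof}

\begin{lem}\label{lem:inverse}
We have $\det M_x=1$ and $M_x(z_1,z_2)^{-1}=1+\Delta(z_2-B)^{-1}(z_1-A)^{-1}\Gamma$.
\end{lem}

\begin{proof}
Put $P=(z_2-B)(z_1-A)$ and $Q=(z_1-A)(z_2-B)$. Then $P-Q=\Gamma\Delta$ and $M_x=1-\Delta P^{-1}\Gamma$. So $\det M_x=\det(1-P^{-1}\Gamma\Delta)=\det(P^{-1}Q)=1$. The identity $Q^{-1}-P^{-1}=P^{-1}\Gamma\Delta Q^{-1}$ gives $M_x(1+\Delta Q^{-1}\Gamma)=1$.
\end{proof}

\subsection{The involution in the two-row case}\label{subsect:involution}

Suppose now that $\bv$ is $a$-invariant and that $(W,\sigma)$ is a two-dimensional equivariant space. Thus $W=W_k\oplus W_{2n-k}$ for some $k<n$, or $W=W_n$ and we put $k=n$. The Jordan type of $E$ is $(2n-k,k)$.

Let $\epsilon$ act on the $i$th component of any $I$-graded space by $(-1)^{\max(n-i,0)}$, and put $\tau=\sigma\epsilon\in\GL(W)$. By \eqref{eqn:theta}, $\theta$ reverses the grading of $V$. It replaces $(A,B)$ by $(-B,A)$ to the left of the vertex $n$, and by $(B,-A)$ to the right. After acting by $\epsilon\in G_{\theta V}$, we get
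\begin{equation}\label{eqn:thetaA}
\theta(A,B,\Gamma,\Delta)\cong(B,-A,\Gamma\tau,\tau^{-1}\Delta).
\end{equation}

Fix a symplectic form $\langle\cdot,\cdot\rangle$ on $W$ and put $(w,w')_W=\langle w,\tau w'\rangle$. The adjoint of $L\in\End(W)$ for $\langle\cdot,\cdot\rangle$ is the adjugate $\adj(L)=\tr(L)-L$. It follows that $(\cdot,\cdot)_W$ is symmetric if $\tr\sigma=0$, and skew-symmetric if $\sigma=\pm1$. It also follows that the adjoint for $(\cdot,\cdot)_W$ is $L^*=\tau^{-1}\adj(L)\tau$. Distinct components $W_j$ are orthogonal for $(\cdot,\cdot)_W$, so $(z^\lambda)^*=z^\lambda$.

Define a nondegenerate form on $U$ by
\[
(E^bw,E^cw')=(-1)^b(w,w')_W\qquad\text{if }w,w'\in W_j\text{ and }b+c=j-1,
\]
all other pairs of summands being orthogonal. It has the same symmetry type as $(\cdot,\cdot)_W$ if $k$ is odd, and the opposite type if $k$ is even. For $w\in W$ and $u\in U$,
\begin{equation}\label{eqn:p}
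(w,u)=(w,pu)_W,\qquad(u,w)=(-1)^{k-1}(pu,w)_W.
\end{equation}
Let $\Theta(X)$ be minus the adjoint of $X\in\End(U)$. The definitions show that $\Theta$ fixes $E$ and $F$, so it preserves $E+\fz$.

\begin{thm}\label{thm:involution}
We have $X(\theta x)=\Theta(X(x))$.
\end{thm}

\begin{proof}
By \eqref{eqn:thetaA} and Lemma~\ref{lem:inverse},
\[
M_{\theta x}(z_1,z_2)=\tau^{-1}M_x(-z_2,z_1)^{-1}\tau=M_x(-z_2,z_1)^*.
\]
Since $(-1)^\lambda=(-1)^k$, formula \eqref{eqn:closed} gives $T_{X(\theta x)}(z)=(-1)^kT_{X(x)}(-z)^*$. On the other hand, for any $X\in\End(U)$, \eqref{eqn:p} gives
\[
\begin{split}
(T_X(-z)w,w')_W&=(-1)^{k}((z+X)^{-1}w,w')\\
&=(-1)^k(w,(z-\Theta(X))^{-1}w')=(-1)^k(w,T_{\Theta(X)}(z)w')_W,
\end{split}
\]
that is, $T_{\Theta(X)}(z)=(-1)^kT_X(-z)^*$. The uniqueness in Theorem~\ref{thm:closed} finishes the proof.
\end{proof}

\begin{rmk}
The corresponding statement \cite[Theorem 4.4]{HL} concerns Maffei's particular isomorphism. Theorem~\ref{thm:slodowy} does not refer to that map, and we have not compared it with $\Phi$.
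\end{rmk}

\section{Consequences in types C and D}\label{sect:conseq}

\subsection{Slodowy slices}

We recall the following standard facts; see \cite{slodowy}, \cite[\S2.1]{ginzburg} and \cite[\S6.1]{CM}.

\begin{prop}\label{prop:slices}
A Slodowy slice in the nilpotent cone of a reductive Lie algebra is irreducible and normal. Its preimage in the Springer resolution is smooth and irreducible, and maps to it projectively and birationally. For Jordan type $(2n-k,k)$, the slice has dimension $2k$ in $\fsl_{2n}$. In $\fsp_{2n}$ and $\fso_{2n}$ it has dimension $k$ if $k$ is even, and dimension $k+1$ and $k-1$ respectively if $k$ is odd.
\end{prop}

In case (iv) there are two adjoint orbits of Jordan type $(n,n)$. They are exchanged by the orthogonal group, so either may be used.

\subsection{Proof of Theorem~\ref{thm:slodowy}}

Let $(W,\sigma)$ be the equivariant space corresponding to $\tW$. Then $\omega=\tr\sigma$ equals $0$ in cases (i) and (iii), and $-2$ in cases (ii) and (iv). By \S\ref{subsect:involution}, the fixed points of $\Theta$ form the Lie algebra $\fg$ listed in the table.

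Take $v_i=\min(i,k,2n-i)$. Then $\dim U_{\le i}=\min(i,k)+\min(i,2n-k)=v_i+i$, so our flags are complete and $\cP(\fz)$ is the Springer resolution of the slice in $\fsl_{2n}$. By Theorem~\ref{thm:involution}, the automorphisms $\Phi\theta\Phi^{-1}$ and
\[
(X,(K_i))\mapsto(\Theta(X),(K_{2n-i}^\perp))
\]
of $\cP(\fz)$ cover the same automorphism of that slice. They coincide because the resolution is birational. Self-orthogonal complete flags form one copy of the flag variety of $\fsp_{2n}$, or two copies of that of $\fso_{2n}$. Theorem~\ref{thm:main} therefore gives
\begin{equation}\label{eqn:union}
\coprod_{v_++v_-=k}\fM((v_1,\dots,v_{n-1},v_+,v_-),\tW)\cong
\begin{cases}\tcS&\text{if }\fg=\fsp_{2n},\\ \tcS\sqcup\tcS&\text{if }\fg=\fso_{2n}.\end{cases}
\end{equation}

\emph{The nonempty terms.} Put $\nu=v_+-v_-$. Directly from the definitions,
\[
\dim\bM(\tV,\tW)=\tfrac12\dim\bM(V,W)+\nu\omega,\qquad2\dim G_{\tV}=\dim G_V+\nu^2.
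\]
Since $\dim\fM(\bv,W)=2k$, a nonempty term of \eqref{eqn:union} has dimension $k+\nu(\omega-\nu)$. Equating this with $\dim\tcS$ gives, in cases (i)--(iv) respectively,
\[
\nu=0,\qquad\nu=-1,\qquad\nu\in\{1,-1\},\qquad\nu\in\{0,-2\}.
\]
Each term is connected, so for $\fso_{2n}$ both values occur. This proves $\fM(\tbv,\tW)\cong\tcS$ in every case.

\emph{The affine and projective varieties.} By Lemma~\ref{lem:dictionary}, $X$ restricts to a $G_{\tV}$-invariant morphism on $\Lambda(\tV,\tW)$. So $\mu$ factors as
\[
\tcS\cong\fM(\tbv,\tW)\xrightarrow{\ \pi\ }\fM_1(\tbv,\tW)\longrightarrow\cS,
\]
where the last map sends $[0]$ to $E$. On regular functions, the composite is an isomorphism by normality, and $\pi$ is injective because it is surjective on points. Hence the last map is an isomorphism of affine varieties. Taking fibres gives $\fL(\tbv,\tW)\cong\mu^{-1}(E)$.

\emph{The group actions.} All our isomorphisms are $G_{\tW}$-equivariant. An element $\alpha\in G_W$ preserves the form on $U$ up to a scalar if and only if
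\[
\alpha^*\alpha=\det(\alpha)\,\sigma\alpha^{-1}\sigma\alpha
\]
is scalar, that is, if and only if $\sigma\alpha\sigma=\pm\alpha$. The solutions with the plus sign form the connected group $G_{\tW}$.

Solutions with the minus sign exist exactly in cases (i) and (iii). They are traceless, so we may rescale them to have $\alpha^2=1$. If $\varphi$ is the equivariant structure of $x$, then that of $\alpha x$ is $-\varphi$. By Example~\ref{ex:ADmap}, $\alpha$ therefore acts on the left side of \eqref{eqn:union} by exchanging the labels $+$ and $-$ and twisting the framing by $\alpha$. In case (i), this is a diagram automorphism of $\fM(\tbv,\tW)$. In case (iii), it changes the sign of $\nu$ and so exchanges the two families of isotropic flags. In that case $\alpha$ does not define an element of the adjoint group $\mathrm{PSO}_{2n}$. \qed

\end{document}
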